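\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\bim}[2]{{#1}\text{-mod-}{#2}}

\begin{document}

\title{Twists and duals of semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which graphs describe the relation between twisting and duality in a Morita equivalence class of semisimple Hopf algebras. For every finite graph without isolated vertices and every odd prime $p$, we construct a Morita equivalence class of Hopf algebras of $p$-power dimension whose members are in bijection with the oriented edges of the graph. Duality reverses the edge, and two members are twists of each other exactly when their edges have the same source. In particular, no bounded number of twists and duals suffices to connect all pairs of Hopf algebras which can be connected by these operations. For prime power dimension $N$ we show that $N^4$ dualizations always suffice, and that for some $c>0$ and infinitely many $N$, at least $N^c$ are necessary.
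\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways to turn a finite-dimensional Hopf algebra into another one of the same dimension: one can pass to the dual, or one can deform the coproduct by a Drinfeld twist. Dualizing, twisting and dualizing again gives a cocycle deformation of the product. These operations preserve the Morita equivalence class of the representation category \cite{Mug03,Ost03a}, or equivalently the braided category of representations of the Drinfeld double \cite{ENO11}. Their effect has been worked out for various families of semisimple Hopf algebras. Twists between group algebras were classified in \cite{EG01}, and cocycle deformations of many other examples were computed in \cite{Mas00,XY17}. In \cite{AGM17}, all of the Hopf algebras Morita equivalent to $\mathbb{C}G$ were found for a list of groups $G$.

Here we consider how these operations fit together in an arbitrary Morita equivalence class of semisimple complex Hopf algebras. This is recorded by a graph, which we call the \emph{duality graph} of the class. The vertices are the twist equivalence classes of Hopf algebras, and for each $H$ the class of $H$ is joined to the class of $H^*$. Loops are allowed, and we do not record multiplicities of edges. The distance between the vertices of $H$ and $K$ is the least number of dualizations in a sequence of twists and duals leading from $H$ to $K$. In terms of the Brauer-Picard groupoid \cite{ENO10}, the edges are the Morita equivalences which have a single simple object.

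The duality graph is finite by Ocneanu rigidity \cite{EGNO15}, and it has no isolated vertices. It need not be connected, as one can see from Ostrik's classification of module categories for the group $\mathcal{A}_5$ (Example \ref{a5} below). This leaves two basic questions. Which graphs occur? And if $K$ can be obtained from $H$ by twists and duals, how many steps may be needed? The difficulty in both is that one has to control every Hopf algebra in the Morita equivalence class, since a single overlooked example can create a shortcut.

Our first result says that every graph occurs.

\begin{theorem}\label{main1}
Let $\Gamma$ be a nonempty finite graph, possibly with loops, in which every vertex lies on an edge. Let $p$ be an odd prime. Then there are mutually non-isomorphic semisimple Hopf algebras $H_{xy}$ of $p$-power dimension, indexed by the ordered pairs $(x,y)$ of adjacent vertices of $\Gamma$, such that:
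\begin{enumerate}
\item the $H_{xy}$ form a complete Morita equivalence class of Hopf algebras;
\item $H_{xy}^*\cong H_{yx}$;
\item $H_{xy}$ is a twist of $H_{x'y'}$ iff $x=x'$, and is a cocycle deformation of $H_{x'y'}$ iff $y=y'$.
\end{enumerate}
In particular, the duality graph of this class is $\Gamma$.
\end{theorem}

For example, a disjoint union of edges gives a Morita equivalence class with arbitrarily many members, none of which is changed by any twist or cocycle deformation. A complete bipartite graph gives a Hopf algebra with any prescribed numbers of twists and of cocycle deformations, up to isomorphism. A long path shows that no fixed number of alternating twists and cocycle deformations produces the equivalence relation which they generate.

Our second result measures the last phenomenon against the dimension.

\begin{theorem}\label{main2}
\begin{enumerate}
\item Let $H$ and $K$ be semisimple Hopf algebras whose dimension $N$ is a prime power. If $K$ can be obtained from $H$ by twists and duals, then this can be done with at most $N^4$ dualizations.
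\item For each odd prime $p$ there is a $c>0$ with the following property. For infinitely many powers $N$ of $p$, there are semisimple Hopf algebras $H$ and $K$ of dimension $N$ such that $K$ can be obtained from $H$ by twists and duals, but not with fewer than $N^c$ dualizations.
\end{enumerate}
\end{theorem}

We never write down the Hopf algebras themselves. Instead we work with a pointed fusion category in the Morita equivalence class, which has no fiber functor but whose module categories are easy to list. It is determined by a quadratic form $Q$ and an alternating trilinear form $\omega$ on a vector space over $\F$. The Hopf algebras in the class come from pairs of complementary subspaces on which both forms vanish. To control these subspaces we build $\omega$ in two parts. The first part is chosen at random, and forces the subspaces into two families which are exchanged by an involution. The second part makes each family a Boolean cube, and makes complementarity express any given symmetric Boolean condition.

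The categorical input is Ostrik's description of bimodule categories over pointed fusion categories \cite{Ost03b}; see \cite{Nat03} for its relation to exact factorizations of groups. The encoding of a condition by cycles in a determinant is an idea of Valiant \cite{Val79}, and the encoding of equations by subspaces is in the spirit of \cite{Rei13}. The upper bound in Theorem \ref{main2} combines the modular rank method of Frankl and Wilson \cite{FW81} with Turaev's formula for Dijkgraaf-Witten invariants of surfaces \cite{Tur07}.

Section 2 collects background on module categories, Hopf algebras and pointed fusion categories.

Section 3 describes the Hopf algebras associated to a pair of forms, and gives an invariant which distinguishes them.

Section 4 constructs pairs of forms with prescribed null subspaces.

Section 5 contains the proofs of the two theorems.

\section{Preliminaries}

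\subsection{Module categories and Hopf algebras}

All fusion categories and Hopf algebras are over $\mathbb{C}$, and all module categories and Hopf algebras are semisimple. A module category is called simple if it is indecomposable, and its rank is its number of simple objects. We refer to \cite{Ost03a,EGNO15} for the facts in this subsection.

Every simple module category over a fusion category $\mathcal{C}$ is the category of right modules over an algebra $A$ in $\mathcal{C}$. Its dual category is the fusion category $\bim{A}{A}$ of $A$-$A$ bimodules, and the fusion categories which arise in this way are said to be Morita equivalent to $\mathcal{C}$. The simple module categories over $\bim{A}{A}$ are exactly the categories $\bim{A}{B}$, where $B$ is another such algebra. The dual category of $\bim{A}{B}$ is $\bim{B}{B}$.

For a Hopf algebra $H$, the forgetful functor makes $\Vect$ into a rank one module category over $\Rep(H)$, with dual category $\Rep(H^*)$. This gives a bijection between isomorphism classes of Hopf algebras and equivalence classes of pairs consisting of a fusion category and a rank one module category over it. Two Hopf algebras are twists of each other iff their representation categories are tensor equivalent \cite{Sch96}. They are cocycle deformations of each other iff their duals are twists of each other. They are called Morita equivalent if their representation categories are.

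\subsection{Pointed fusion categories}

Let $G$ be a finite group, let $\Omega$ be a normalized $3$-cocycle on $G$ with values in $\mathbb{C}^*$, and let $\mathcal{M}$ be a simple module category over $\Vect_G^\Omega$. Then $G$ acts transitively on the simple objects of $\mathcal{M}$. The internal end of a simple object $m$ is a twisted group algebra $A(G_m,\psi_m)$. Here $G_m$ is the stabilizer of $m$, and $\psi_m$ is a $2$-cochain on $G_m$ with $d\psi_m=\Omega|_{G_m}$, determined up to a coboundary. Conversely, every subgroup with such a cochain gives a simple module category.

\begin{theorem}\cite{Ost03b}\label{ostrik}
Let $\mathcal{M}$ and $\mathcal{M}'$ be simple module categories over $\Vect_G^\Omega$, corresponding to algebras $A$ and $B$. Each simple object of $\bim{A}{B}$ is supported on one $G$-orbit of pairs $(m,m')$ of simple objects of $\mathcal{M}$ and $\mathcal{M}'$. Those supported on the orbit of $(m,m')$ correspond to the irreducible projective representations of $G_m\cap G_{m'}$ with cocycle $\psi_m\psi_{m'}^{-1}$.
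\end{theorem}

Changing the representative $(m,m')$ of the orbit conjugates the subgroup and the cohomology class, so it does not change the dimensions of these representations.

\begin{corollary}\label{rankone}
The category $\bim{A}{B}$ has rank one iff $G_mG_{m'}=G$ and $G_m\cap G_{m'}$ has a unique irreducible projective representation with cocycle $\psi_m\psi_{m'}^{-1}$.
\end{corollary}

\begin{example}\label{a5}
Let $G=\mathcal{A}_5$ and $\Omega=1$. The pairs of subgroups allowed by Corollary \ref{rankone} are $\{G,1\}$, $\{G,(\mathbb{Z}/2\mathbb{Z})^2\}$ and $\{\mathcal{A}_4,\mathbb{Z}/5\mathbb{Z}\}$. All of the $2$-cohomology classes involved extend to $G$, so the dual categories depend only on the subgroups. For $G$, $1$, $(\mathbb{Z}/2\mathbb{Z})^2$, $\mathcal{A}_4$ and $\mathbb{Z}/5\mathbb{Z}$ they have $1$, $60$, $12$, $3$ and $10$ invertible objects, respectively. The duality graph is therefore the disjoint union of a path with three vertices and an edge.
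\end{example}

\subsection{Elementary Abelian groups}

Let $p$ be an odd prime, let $V$ be a finite-dimensional vector space over $\F$, and fix a primitive $p^{th}$ root of unity $\zeta$. The following description of the third cohomology is standard.

\begin{lemma}\label{cohom}
There is an isomorphism $H^3(V,\mathbb{C}^*)\cong S^2(V^*)\oplus\Lambda^3(V^*)$ which is natural in $V$. If $\Omega$ corresponds to $(Q,\omega)$, then the antisymmetrization of $\Omega$ is $\zeta^{\omega}$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, $H^3(V,\mathbb{C}^*)\cong H^4(V,\mathbb{Z})$ is killed by $p$. It is therefore identified with the image of the Bockstein map $\beta:H^3(V,\F)\to H^4(V,\F)$. We have $H^*(V,\F)=\Lambda(V^*)\otimes S(\beta V^*)$. The map $\beta$ sends $V^*\otimes\beta V^*$ onto $S^2(\beta V^*)$, and sends $\Lambda^3(V^*)$ injectively into $\Lambda^2(V^*)\otimes\beta V^*$. This gives the isomorphism.

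For $f,g,h\in V^*$, the form $f\wedge g\wedge h$ is represented by the cocycle $\zeta^{f(u)g(v)h(w)}$, whose antisymmetrization is $\zeta^{f\wedge g\wedge h}$. The class $f\cup\beta g$ has a representative which is symmetric in its last two arguments, so its antisymmetrization is trivial.
\end{proof}

The simple objects of the Drinfeld center $\mathcal{Z}(\Vect_V^\Omega)$ are pairs consisting of an element $v\in V$ and an irreducible projective representation of $V$, for a cocycle whose commutator is $\zeta^{\omega(v,\cdot,\cdot)}$ (see \cite{MN01}). Such an object is invertible iff $\omega(v,\cdot,\cdot)=0$.

\section{The Hopf algebras associated to a pair of forms}

\begin{definition}
A \emph{nondegenerate pair} on $V$ consists of a nondegenerate quadratic form $Q$ and an alternating trilinear form $\omega$ such that $\omega(v,\cdot,\cdot)\neq0$ for all $v\neq0$. A subspace $U\subseteq V$ is \emph{null} if $Q$ and $\omega$ both restrict to zero on $U$. It is \emph{large} if it is null and $\dim U=\frac12\dim V$.
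\end{definition}

Fix a nondegenerate pair $(Q,\omega)$, let $\Omega$ be a corresponding cocycle, and let $\mathcal{C}=\Vect_V^\Omega$. By Lemma \ref{cohom}, the subspaces which carry algebras $A(U,\psi)$ in $\mathcal{C}$ are exactly the null subspaces.

\begin{proposition}\label{hopf}
\begin{enumerate}
\item For a null subspace $U$, the category $\mathcal{C}_U$ of bimodules over $A(U,\psi)$ does not depend on $\psi$, up to tensor equivalence.
\item Each ordered pair $(U,U')$ of complementary large subspaces determines a Hopf algebra $H(U,U')$ of dimension $|V|$, up to isomorphism, with
$$\Rep(H(U,U'))\cong\mathcal{C}_U,\qquad \Rep(H(U,U')^*)\cong\mathcal{C}_{U'}.$$
Every Hopf algebra whose representation category is Morita equivalent to $\mathcal{C}$ is of this form.
\item If $g\in GL(V)$ preserves $Q$ and $\omega$, then $\mathcal{C}_{gU}\cong\mathcal{C}_U$ and $H(gU,gU')\cong H(U,U')$.
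\end{enumerate}
\end{proposition}

\begin{proof}
A normalized $2$-cocycle $\gamma$ on $V$ is a tensor structure on the identity functor of $\mathcal{C}$. This autoequivalence takes $A(U,\psi)$ to $A(U,\psi\gamma|_U)$. Two choices of $\psi$ differ by a $2$-cocycle on $U$, which extends to $V$ because $U$ is a direct summand. This proves (1).

A Hopf algebra whose representation category is Morita equivalent to $\mathcal{C}$ is given by algebras $A=A(U,\psi)$ and $B=A(U',\psi')$ such that $\bim{A}{B}$ has rank one. By Corollary \ref{rankone} this requires $U+U'=V$. Since $Q$ is nondegenerate, a null subspace has dimension at most $\frac12\dim V$. Therefore $U$ and $U'$ are large and complementary. Conversely, if they are large and complementary then $\bim{A}{B}$ has rank one. In this case any two normalized $2$-cocycles on $U$ and $U'$ have a common extension to $V=U\oplus U'$. So all choices of $(\psi,\psi')$ are related by autoequivalences of $\mathcal{C}$, and give isomorphic Hopf algebras. The dimension is $|V|$ because Morita equivalence preserves global dimension. This proves (2).

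Finally, $g$ preserves the class of $\Omega$ by Lemma \ref{cohom}, so it lifts to a tensor autoequivalence of $\mathcal{C}$. This gives (3).
\end{proof}

To tell the categories $\mathcal{C}_U$ apart, we show that each of them remembers the whole configuration of null subspaces, together with the position of $U$ in it.

\begin{proposition}\label{invariant}
If $\mathcal{C}_U$ and $\mathcal{C}_{U'}$ are tensor equivalent, then there is a $g\in GL(V)$ which permutes the null subspaces and takes $U$ to $U'$.
\end{proposition}

\begin{proof}
For a fusion category $\mathcal{D}$, let $I(\mathcal{D})$ be the group of isomorphism classes of invertible objects of $\mathcal{Z}(\mathcal{D})$. A central object acts on any $\mathcal{D}$-module category $\mathcal{M}$ by a module endofunctor. Let $I(\mathcal{D},\mathcal{M})\subseteq I(\mathcal{D})$ consist of the objects for which this module endofunctor is isomorphic to the identity. A tensor equivalence $\mathcal{D}\to\mathcal{D}'$ induces an isomorphism $I(\mathcal{D})\to I(\mathcal{D}')$. This isomorphism matches up the subgroups coming from simple module categories, and takes $I(\mathcal{D},\mathcal{D})$ to $I(\mathcal{D}',\mathcal{D}')$.

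Now let $A=A(U,\psi)$ and $\mathcal{D}=\bim{A}{A}$. By \cite{Sch01}, the functor $Z\mapsto Z\otimes A$ is a tensor equivalence from $\mathcal{Z}(\mathcal{C})$ to $\mathcal{Z}(\mathcal{D})$. Since $\omega(v,\cdot,\cdot)\ne0$ for $v\neq0$, an invertible object of $\mathcal{Z}(\mathcal{C})$ is the unit object with half-braiding given by a character $\chi$ of $V$. Thus $I(\mathcal{D})$ is the character group $\widehat V$.

Let $B=A(W,\phi)$ for a null subspace $W$. The central object $\chi\otimes A$ acts on $\bim{A}{B}$ by
$$X\mapsto\chi\otimes X\cong X\otimes_B(\chi\otimes B).$$
The $B$-$B$ bimodule $\chi\otimes B$ is $B$ with one of its two actions twisted by the automorphism $\chi|_W$. Every automorphism of $B$ as a one-sided module is a scalar, so this bimodule is trivial iff $\chi|_W=1$. Therefore the subgroups $I(\mathcal{D},\mathcal{M})$ are exactly the annihilators of the null subspaces, and $I(\mathcal{D},\mathcal{D})$ is the annihilator of $U$.

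It follows that an equivalence $\mathcal{C}_U\cong\mathcal{C}_{U'}$ gives an automorphism of $\widehat V$ which permutes the annihilators of the null subspaces, and takes the annihilator of $U$ to that of $U'$. We take $g$ to be its inverse transpose.
\end{proof}

\section{Pairs of forms with prescribed large subspaces}

Throughout this section $p$ is a fixed odd prime.

\subsection{Two families of subspaces}

Let $L=\F^n$ and $C=L\oplus L$. We give $C$ the quadratic form $Q_C(a,b)=\sum_i a^ib^i$, where $a^i$ and $b^i$ are the coordinates, and the involution $\sigma(a,b)=(b,a)$. Let
$$C_1=L\oplus0,\qquad C_2=0\oplus L,\qquad C_3=\{(a,-a):a\in L\}.$$
Let $\tau$ be a trilinear form on $L$ which is alternating in its first two arguments. For vectors $u_i=(a_i,b_i)$ in $C$, set
$$\omega_\tau(u_1,u_2,u_3)=\sum_{(i,j,k)}\big(\tau(a_i,a_j,b_k)+\tau(b_i,b_j,a_k)\big),$$
where the sum is over the cyclic permutations of $(1,2,3)$. Then $\omega_\tau$ is alternating and $\sigma$-invariant, and
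\begin{equation}\label{twoone}
\omega_\tau(u_1,u_2,u_3)=\tau(a_1,a_2,b_3)\qquad\text{if }u_1,u_2\in C_1.
\end{equation}
The form $\omega_\tau$ vanishes on each of $C_1$, $C_2$ and $C_3$. We first show that for a typical $\tau$, every subspace on which it vanishes is nearly contained in one of these.

\begin{lemma}\label{random}
If $n$ is a sufficiently large multiple of $40$, then there is a $\tau$ such that:
\begin{enumerate}
\item for $0\neq b\in L$, the form $\tau(\cdot,\cdot,b)$ does not vanish on any subspace of $L$ of dimension $4n/5$;
\item if $\omega_\tau$ vanishes on a subspace $W\subseteq C$, then $W\cap C_i$ has codimension at most $n/10$ in $W$ for some $i\in\{1,2,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $\tau$ uniformly at random, and show that each condition fails with probability tending to $0$.

For fixed $b\neq0$, the form $\tau(\cdot,\cdot,b)$ is a uniformly random alternating form. There are fewer than $p^n$ choices of $b$, and at most $p^{n^2/5}$ subspaces of codimension $n/5$. So (1) fails with probability at most
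$$p^{\,n+n^2/5-\binom{4n/5}{2}},$$
which tends to $0$ since $\frac15<\frac{8}{25}$.

Now fix a subspace $W$ such that each $W\cap C_i$ has codimension greater than $n/10$ in $W$. Let $s=n/40$. We claim that there are vectors $u_1,\dots,u_s\in W$, none of which lies in $C_1\cup C_2\cup C_3$, such that the sum of the subspaces $L_i=\Span(a_i,b_i)$ of $L$ is direct. Suppose that $u_1,\dots,u_r$ have been chosen, with $r<s$, and let $L'$ be a complement to $L_1\oplus\dots\oplus L_r$ in $L$. Then $W'=W\cap(L'\oplus L')$ has codimension at most $4r\le n/10$ in $W$, so it is not contained in any $C_i$. Since $p\geq3$, the space $W'$ is not a union of three proper subspaces. We may therefore choose $u_{r+1}\in W'$ outside all of the $C_i$, which proves the claim.

For each $i$, either $a_i$ and $b_i$ are linearly independent, or $a_i\ne0$ and $b_i=ta_i$ for some $t\notin\{0,-1\}$. This divides the $u_i$ into at most $p$ types. Keep $s'=\lceil s/p\rceil$ of them which have the same type. For three of these, with indices $i<j<k$, the functional $\tau\mapsto\omega_\tau(u_i,u_j,u_k)$ is given by an element of $\Lambda^2L\otimes L$. Its component in $(L_i\wedge L_j)\otimes L_k$ is
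$$(a_i\wedge a_j)\otimes b_k+(b_i\wedge b_j)\otimes a_k.$$
This is nonzero if $a_k$ and $b_k$ are independent. Otherwise it equals $(t+t^2)(a_i\wedge a_j)\otimes a_k$, which is again nonzero. Different triples of indices involve different direct summands of $\Lambda^2(\bigoplus L_i)\otimes\bigoplus L_i$, so these $\binom{s'}{3}$ functionals are linearly independent.

Hence $\omega_\tau$ vanishes on $W$ with probability at most $p^{-\binom{s'}{3}}$. The space $C$ has at most $p^{4n^2}$ subspaces, while $\binom{s'}{3}$ grows like $n^3$. So the probability that (2) fails also tends to $0$.
\end{proof}

We can now use the coordinates of $C$ to impose any system of alternating bilinear conditions.

\begin{lemma}\label{switch}
Let $E$ be a space of dimension $2e$, with a nondegenerate quadratic form $q$ and an involution $\sigma$ preserving $q$. Let $\beta_1,\dots,\beta_r$ be alternating bilinear forms on $E$ whose radicals have zero intersection. Let $n\geq\max(r,10e)$ and $\tau$ be as in Lemma \ref{random}, and set
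$$V=C\oplus E,\qquad Q=Q_C\oplus q,\qquad \omega=\omega_\tau+\sum_{i=1}^r\big(a^i\wedge\beta_i+b^i\wedge\sigma^*\beta_i\big).$$
Then $(Q,\omega)$ is a nondegenerate pair, invariant under the diagonal action of $\sigma$. Its large subspaces are exactly the subspaces $C_1\oplus P$ and $\sigma(C_1\oplus P)$, where $P$ is an $e$-dimensional subspace of $E$ on which $q$ and all of the $\beta_i$ vanish.
\end{lemma}

\begin{proof}
Invariance under $\sigma$ and nondegeneracy of $Q$ are clear. The sum over $i$ vanishes whenever two of the arguments lie in $C$. So for $u_1,u_2\in C_1$ and $v=(a,b,z)\in V$, equation \eqref{twoone} gives
\begin{equation}\label{twoone2}
\omega(u_1,u_2,v)=\tau(a_1,a_2,b).
\end{equation}
Also, if $c_i$ is the $i^{th}$ standard basis vector of $C_1$, with $i\le r$, then
\begin{equation}\label{onetwo}
\omega(c_i,z,z')=\beta_i(z,z')\qquad\text{for }z,z'\in E.
\end{equation}
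Suppose that $\omega(v,\cdot,\cdot)=0$. Then $b=0$ by \eqref{twoone2} and Lemma \ref{random}(1), and $a=0$ by symmetry. By \eqref{onetwo}, $z$ lies in the radical of every $\beta_i$, so $v=0$. Thus the pair is nondegenerate.

The listed subspaces are clearly large. Conversely, let $U$ be large, so that $\dim U=n+e$. Then $U\cap C$ has dimension at least $n-e\geq9n/10$, and $\omega_\tau$ vanishes on it. By Lemma \ref{random}(2), some $U\cap C_i$ has dimension at least $4n/5$. The restriction of $Q$ to $C_3$ is nondegenerate, so $U\cap C_3$ has dimension at most $n/2$. Therefore $i\neq3$, and after applying $\sigma$ we may assume that $i=1$.

Let $v=(a,b,z)\in U$. By \eqref{twoone2} the form $\tau(\cdot,\cdot,b)$ vanishes on $U\cap C_1$, so $b=0$ by Lemma \ref{random}(1). Thus $U$ is contained in $C_1\oplus E$, which is the orthogonal complement of $C_1$ with respect to $Q$. Since $U$ is its own orthogonal complement, it contains $C_1$. Hence $U=C_1\oplus P$ for an $e$-dimensional subspace $P\subseteq E$ on which $q$ vanishes. The $\beta_i$ vanish on $P$ by \eqref{onetwo}.
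\end{proof}

\subsection{Encoding Boolean conditions}

Let $k\geq1$, and let $x$ and $y$ range over $\{0,1\}^k$. A \emph{term} of length $r\ge1$ is an expression
$$T(x,y)=\lambda_1(x)\mu_1(y)\cdots\lambda_r(x)\mu_r(y),$$
where each $\lambda_j$ is one of the functions $0$, $1$, $x_i$, $1-x_i$, and each $\mu_j$ is one of the functions $0$, $1$, $y_i$, $1-y_i$. The \emph{weight} of a finite list of terms is the symmetric integer-valued function
$$w(x,y)=\sum_T\big(T(x,y)+T(y,x)\big).$$

\begin{proposition}\label{encode}
Consider a list of terms with total length $h$ and weight $w$. There is a nondegenerate pair on a space $V$, invariant under an involution $\sigma$, with exactly $2^{k+1}$ large subspaces. These can be labeled $U_x$ and $\sigma U_x$, for $x\in\{0,1\}^k$, so that:
\begin{enumerate}
\item $\dim(U_x\cap\sigma U_y)=2w(x,y)$;
\item $U_x\cap U_y\neq0$ for all $x$ and $y$, and $\sum_y\dim(U_x\cap U_y)$ does not depend on $x$.
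\end{enumerate}
Moreover, $\dim V\leq c_p(k+h)$, where $c_p$ depends only on $p$.
\end{proposition}

\begin{proof}
We first add to the list the $k$ terms $x_i\cdot0\cdot x_i\cdot0$. This does not change $w$.

For a term $T$ of length $r$, take a vector space with basis $e_j$, $j\in\mathbb{Z}/2r\mathbb{Z}$, and consider its $r$-dimensional subspaces
\begin{align*}
X_x^T&=\Span\{e_{2j}+\lambda_j(x)e_{2j+1}:1\le j\le r\},\\
Y_y^T&=\Span\{e_{2j+1}+\mu_j(y)e_{2j+2}:1\le j\le r\}.
\end{align*}
The $2r$ spanning vectors have the form $e_j+\epsilon_je_{j+1}$ with $\epsilon_j\in\{0,1\}$. Coefficients $\gamma_j$ give a linear relation among them iff $\gamma_{j+1}=-\epsilon_j\gamma_j$ for all $j$. If some $\epsilon_j$ is $0$ there is no nonzero solution. If all of them are $1$ there is a one-dimensional space of solutions, since $2r$ is even. Therefore
$$\dim(X^T_x\cap Y^T_y)=T(x,y).$$

Taking the direct sum over all of the terms, we get a space $R$ with subspaces $X_x$ and $Y_y$. Let $M=R\oplus R$, let $\sigma$ exchange the two summands, and let $S_x=X_x\oplus Y_x$. Then
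\begin{equation}\label{weight}
\dim(S_x\cap\sigma S_y)=\dim(X_x\cap Y_y)+\dim(Y_x\cap X_y)=w(x,y).
\end{equation}

Decompose the first copy of $R$ into the planes with ordered bases $(e_{2j},e_{2j+1})$, and the second copy into the planes with ordered bases $(e_{2j+1},e_{2j+2})$. This writes $M$ as a direct sum of planes $\Pi_1,\dots,\Pi_d$, where $d=2(h+2k)$. In a plane with ordered basis $(f,f')$, we say that the line spanned by $f+tf'$ has slope $t$. Then $S_x$ is a direct sum of lines, one in each $\Pi_j$. The slope $\nu_j(x)$ of the $j^{th}$ line is one of the functions $0$, $1$, $x_i$, $1-x_i$. Because of the added terms, each $x_i$ occurs as $\nu_j$ for at least two values of $j$. Choose one of these and call it $j(i)$.

Let $E=M\oplus M^*$, with the quadratic form $q(v,\xi)=\xi(v)$ and the induced action of $\sigma$. Let $P_x=S_x\oplus S_x^\perp$, where $\perp$ denotes the annihilator. For $\epsilon\in\{0,1\}$, let $\phi_{j,\epsilon}$ be a nonzero functional on $\Pi_j$ which kills the line of slope $\epsilon$. We regard forms on the summands $\Pi_j$ and $\Pi_j^*$ as forms on $E$. Consider the following alternating bilinear forms:
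\begin{enumerate}[(a)]
\item a nonzero alternating form on each $\Pi_j$ and on each $\Pi_j^*$;
\item for each $j\notin\{j(1),\dots,j(k)\}$, the two forms
$$\phi_{j(i),1-\epsilon}\wedge\phi_{j,\nu_j(\epsilon)},\qquad\epsilon=0,1,$$
where $i$ is chosen so that $\nu_j$ is a function of $x_i$ alone, and $\nu_j(\epsilon)$ is its value at $x_i=\epsilon$.
\end{enumerate}
There are at most $4d$ of these, and the radicals of the forms in (a) have zero intersection. We claim that the $P_x$ are exactly the $2d$-dimensional subspaces $P\subseteq E$ on which $q$ and all of these forms vanish.

The forms in (a) vanish on $P$ iff the projection of $P$ to each of the $2d$ planes has dimension at most $1$. Since $\dim P=2d$, this means that $P$ is a direct sum of lines $\ell_j\subset\Pi_j$ and $\ell_j'\subset\Pi_j^*$. Then $q$ vanishes on $P$ iff $\ell_j'=\ell_j^\perp$ for all $j$. The form in (b) vanishes on $P$ iff
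\begin{equation}\label{clause}
\ell_{j(i)}\text{ has slope }1-\epsilon\quad\text{or}\quad\ell_j\text{ has slope }\nu_j(\epsilon).
\end{equation}
Suppose that $\ell_{j(i)}$ had neither slope $0$ nor slope $1$, and take $j\neq j(i)$ with $\nu_j=x_i$. Then \eqref{clause} would force $\ell_j$ to have both slopes, which is impossible. So the slopes of the lines $\ell_{j(i)}$ define a point $x\in\{0,1\}^k$. Condition \eqref{clause} is then automatic for $\epsilon=1-x_i$, and for $\epsilon=x_i$ it says that $\ell_j$ has slope $\nu_j(x)$. This proves the claim.

Now apply Lemma \ref{switch}, with the least $n\geq20d$ allowed by Lemma \ref{random}, and let $U_x=C_1\oplus P_x$. The large subspaces are the $U_x$ and the $\sigma U_x$, and these are distinct. The dimension of $V$ is $2n+4d$, which gives the stated bound. We have
$$U_x\cap\sigma U_y=(S_x\cap\sigma S_y)\oplus(S_x+\sigma S_y)^\perp.$$
Since $\dim S_x=\frac12\dim M$, both summands have dimension $w(x,y)$ by \eqref{weight}. This proves (1). Finally,
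$$\dim(U_x\cap U_y)=n+2\,|\{j:\nu_j(x)=\nu_j(y)\}|.$$
For fixed $x$ and $j$, the equality $\nu_j(x)=\nu_j(y)$ holds for all $y$ if $\nu_j$ is constant, and for exactly half of them otherwise. This proves (2).
\end{proof}

\begin{corollary}\label{list}
In the setting of Proposition \ref{encode}, let $\mathcal{C}_x=\mathcal{C}_{U_x}$, and when $w(x,y)=0$ let $H_{xy}=H(U_x,\sigma U_y)$. Then $\Rep(H_{xy})\cong\mathcal{C}_x$ and $\Rep(H_{xy}^*)\cong\mathcal{C}_y$. Every Hopf algebra whose representation category is Morita equivalent to $\mathcal{C}$ is isomorphic to some $H_{xy}$.
\end{corollary}

\begin{proof}
The ordered pairs of complementary large subspaces are $(U_x,\sigma U_y)$ and $(\sigma U_x,U_y)$ with $w(x,y)=0$, and $\sigma$ exchanges these two pairs. The result follows from Proposition \ref{hopf}.
\end{proof}

\section{Duality graphs}

\subsection{Realizing a given graph}

\begin{proof}[Proof of Theorem \ref{main1}]
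Identify the vertex set of $\Gamma$ with a proper subset of some $\{0,1\}^k$, and let $z$ be a point outside this subset. The indicator function of a single ordered pair $(x,y)$ is a term of length $k$. Make a list containing this term for every ordered pair which is not a pair of adjacent vertices of $\Gamma$. Then $w(x,y)=0$ iff $x$ and $y$ are adjacent vertices.

Let $\bar w(x)=\sum_yw(x,y)$. For a vertex $x$, adding another copy of the term for $(x,z)$ increases $\bar w(x)$ by $1$. It changes neither the zero set of $w$ nor the value of $\bar w$ at any other vertex. By adding such copies we may assume that $\bar w$ is injective on the vertices of $\Gamma$.

Apply Proposition \ref{encode} to this list. By Corollary \ref{list}, the $H_{xy}$ exhaust a Morita equivalence class. The sum of $\dim(U_x\cap U)$ over all large subspaces $U$ is $2\bar w(x)$ plus a constant. By Proposition \ref{invariant}, this sum depends only on the tensor equivalence class of $\mathcal{C}_x$. So the categories $\mathcal{C}_x$ for the vertices $x$ of $\Gamma$ are mutually inequivalent.

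It follows that $\Rep(H_{xy})$ determines $x$ and $\Rep(H_{xy}^*)$ determines $y$. This proves (3), and shows that the $H_{xy}$ are mutually non-isomorphic. Finally, $H_{xy}^*$ lies in the same Morita equivalence class. Its representation category is $\mathcal{C}_y$ and that of its dual is $\mathcal{C}_x$, so it is isomorphic to $H_{yx}$.
\end{proof}

\subsection{Long paths}

The preceding proof uses a very long list of terms. A path has a much shorter description.

\begin{lemma}\label{path}
Let $k\geq2$, and identify $\{0,1\}^k$ with $\{0,\dots,2^k-1\}$ using binary expansions. There is a list of terms with total length at most $2^{10}(2k+3)$ such that $w(x,y)=0$ iff $|x-y|=1$.
\end{lemma}

\begin{proof}
Let $x_1$ be the least significant digit of $x$. Then $y=x+1$ iff the following $k+1$ conditions hold:
\begin{itemize}
\item $x_1\neq y_1$;
\item for each $i<k$, we have $x_{i+1}\neq y_{i+1}$ iff $(x_i,y_i)=(1,0)$;
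\item $(x_k,y_k)\neq(1,0)$.
\end{itemize}
Also, $|x-y|=1$ iff $x_1\neq y_1$ and the two implications
$$y\equiv x+1\ (\mathrm{mod}\ 4)\ \Rightarrow\ y=x+1,\qquad x\equiv y+1\ (\mathrm{mod}\ 4)\ \Rightarrow\ x=y+1$$
both hold. So $|x-y|=1$ is a conjunction of $2k+3$ conditions, each of which involves at most four digits of $x$ and four digits of $y$. Each condition is violated by at most $2^8$ assignments of its digits. The indicator function of such an assignment is a term of length $4$, after padding with the constant $1$. We take the list of all of these terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Apply Proposition \ref{encode} to the list in Lemma \ref{path}. The Hopf algebras $H_{xy}$ have dimension $N\leq p^{c'k}$, where $c'$ depends only on $p$. By Corollary \ref{list}, the vertices of the duality graph are the classes of the $\mathcal{C}_x$, and the edges join $\mathcal{C}_x$ to $\mathcal{C}_{x+1}$. In particular the graph is connected.

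Join two large subspaces when they are complementary. The resulting graph is a disjoint union of two paths with $2^k$ vertices each. The distance from $U_x$ to the nearer end of its path is $\delta(x)=\min(x,2^k-1-x)$. By Proposition \ref{invariant}, if $\mathcal{C}_x\cong\mathcal{C}_{x'}$ then an automorphism of this graph takes $U_x$ to $U_{x'}$, so $\delta(x)=\delta(x')$. Thus $\delta$ is a well-defined function on the vertices of the duality graph, and it changes by at most $1$ along each edge.

The duality graph therefore has diameter at least $2^{k-1}-1$. For $k\geq3$ this is at least $2^{k/2}\geq N^c$, where $c=(2c'\log_2p)^{-1}$. Since $V$ has $2^{k+1}$ large subspaces, $N$ tends to infinity with $k$.
\end{proof}

\subsection{An upper bound on distances}

In this subsection $p$ is any prime. Let $\pi$ be the fundamental group of a closed oriented surface of genus two, and fix a $2$-cycle $\kappa$ in the bar complex of $\pi$ which represents the fundamental class. We use the following case of Turaev's formula.

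\begin{theorem}\cite{Tur07}\label{turaev}
Let $\gamma$ be a $2$-cocycle on a finite group $J$ with values in $\mathbb{C}^*$. Then
$$\sum_{f\in\Hom(\pi,J)}\gamma(f_*\kappa)=|J|\sum_\rho\Big(\frac{|J|}{\dim\rho}\Big)^2,$$
where $\rho$ ranges over the irreducible projective representations of $J$ with cocycle $\gamma$.
\end{theorem}

We call two simple module categories over $\Vect_G^\Omega$, corresponding to algebras $A$ and $B$, \emph{adjacent} if $\bim{A}{B}$ has rank one.

\begin{lemma}\label{rank}
If $G$ is a $p$-group, then the adjacency matrix of the simple module categories over $\Vect_G^\Omega$ has rank at most $|G|^4$ over $\F$.
\end{lemma}

\begin{proof}
For a simple module category $\mathcal{M}$ and $f\in\Hom(\pi,G)$, let
$$\Phi^\pm_{\mathcal{M}}(f)=\sum_{m\,:\,f(\pi)\subseteq G_m}\frac{\psi_m(f_*\kappa)^{\pm1}}{|G_m|},$$
where $m$ ranges over the simple objects of $\mathcal{M}$. Define a matrix by
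$$\alpha(\mathcal{M},\mathcal{M}')=\sum_{f\in\Hom(\pi,G)}\Phi^+_{\mathcal{M}}(f)\,\Phi^-_{\mathcal{M}'}(f).$$
Since $\pi$ has four generators, the complex rank of $\alpha$ is at most $|G|^4$.

Expand the right side as a sum over pairs $(m,m')$, and apply Theorem \ref{turaev} to $J=G_m\cap G_{m'}$ and $\gamma=\psi_m\psi_{m'}^{-1}$. The orbit of $(m,m')$ has $|G|/|J|$ elements, and $|G_mG_{m'}|=|G_m||G_{m'}|/|J|$. We obtain
$$\alpha(\mathcal{M},\mathcal{M}')=\sum_{(m,m')}\sum_\rho\frac{|G|}{|G_mG_{m'}|}\cdot\frac{|J|}{(\dim\rho)^2},$$
where $(m,m')$ now ranges over representatives of the orbits.

We have $\dim\rho\mid|J|$ and $\sum_\rho(\dim\rho)^2=|J|$. So both fractions are powers of $p$ with non-negative exponents. A summand is equal to $1$ iff $G_mG_{m'}=G$ and $\rho$ is the only irreducible projective representation with cocycle $\gamma$. By Corollary \ref{rankone} this happens iff $\mathcal{M}$ and $\mathcal{M}'$ are adjacent, and it is then the only summand. Therefore $\alpha$ is an integer matrix whose reduction modulo $p$ is the adjacency matrix. Reduction modulo $p$ does not increase rank.
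\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
By \cite{DGNO07}, the representation category of a semisimple Hopf algebra of prime power dimension is Morita equivalent to a pointed fusion category. So $\Rep(H)$ is the dual category of a simple module category $\mathcal{M}_0$ over some $\Vect_G^\Omega$, with $|G|=N$.

Suppose that $\Rep(H')$ is the dual category of $\mathcal{M}$. Then the forgetful functor of $\Rep(H')$ gives a module category adjacent to $\mathcal{M}$, with dual category $\Rep(H'^*)$. So every walk in the duality graph which starts at $H$ lifts to a sequence of adjacent module categories starting at $\mathcal{M}_0$. Conversely, every such sequence gives a walk in the duality graph.

Let $\mathcal{M}_0,\dots,\mathcal{M}_r$ be a shortest such sequence for which the dual category of $\mathcal{M}_r$ is $\Rep(K)$. By minimality, $\mathcal{M}_i$ is not adjacent to $\mathcal{M}_j$ when $j>i+1$. Therefore the submatrix of the adjacency matrix with rows $\mathcal{M}_0,\dots,\mathcal{M}_{r-1}$ and columns $\mathcal{M}_1,\dots,\mathcal{M}_r$ is triangular, with all diagonal entries equal to $1$. By Lemma \ref{rank}, $r\leq N^4$.
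\end{proof}

\begin{remark}
The exponents in Theorem \ref{main2} have not been optimized. The proof of the upper bound uses the hypothesis on the dimension in an essential way, and we do not know whether a polynomial bound holds for semisimple Hopf algebras of arbitrary dimension.
\end{remark}

\end{document}
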